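\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
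\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[The Riemann-Roch problem for nef line bundles]{The Riemann-Roch problem for nef line bundles\\ and $p$-adic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nef line bundle of numerical dimension $\nu$ on a complex projective scheme and let $F$ be a coherent sheaf. Fujita showed that $h^i(F\otimes L^n)=O(n^{\nu})$. We prove the asymptotic formula $h^i(F\otimes L^n)=c(n)n^{\nu}+O(n^{\nu-1})$, with $c(n)$ rational and periodic, whenever $L$ becomes semiample on the special fiber of some $p$-adic model.

We verify this hypothesis for Hodge bundles of families of abelian varieties, for effective nef divisors of numerical dimension one, and for very general deformations of semiample line bundles. In these cases the Riemann-Roch problem is thereby solved to leading order, in every dimension and cohomological degree. The proof shows that a single complex of $p$-adic differential operators in $\nu+1$ variables computes the cohomology for all $n$ in an arithmetic progression.
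\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $X$ be a complex projective scheme, let $L$ be a line bundle and let $F$ be a coherent sheaf on $X$. The Riemann-Roch problem asks how the dimensions
\[ h^i(X,F\otimes L^n) \]
behave for large $n$. If $L$ is semiample, they eventually agree with a quasi-polynomial. For an effective divisor $D$ on a smooth surface, Zariski \cite{Zariski} showed that $h^0(nD)$ is a polynomial up to a bounded function, and Cutkosky and Srinivas \cite{CS} proved that this function is eventually periodic.

Assume that $L$ is nef. Its \emph{numerical dimension} $\nu$ is the largest $j$ such that $L^j\cdot A^{\dim X'-j}\cdot X'>0$ for some irreducible component $X'$ of $X$, where $A$ is ample. Fujita \cite{Fujita} proved the bound
\[ h^i(X,F\otimes L^n)=O(n^{\nu}). \]
To leading order the Riemann-Roch problem therefore takes the following form.

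\begin{problem}
Does $h^i(X,F\otimes L^n)/n^{\nu}$ converge along the residue classes of some modulus? Are the limits rational, and how large is the error term?
\end{problem}

If $\nu=\dim X$, the asymptotic Riemann-Roch theorem gives the answer. If $\nu<\dim X$, several cohomology groups can grow like $n^{\nu}$ and the limits are not numerical invariants. Moreover, no power of $L$ need have a section, in which case there is no useful graded ring acting on the cohomology.

In this paper we solve the problem for a large class of nef line bundles, defined by reduction modulo a prime. The place of the missing graded ring is taken by a ring of differential operators.

\subsection{Semiample reduction}
Let $K$ be a finite extension of $\BQ_p$ with ring of integers $O$ and residue field $k$. Let $L$ be a line bundle on a projective $K$-scheme $X$. A \emph{model} of $(X,L)$ is a flat projective $O$-scheme $\CX$ with generic fiber $X$, together with a line bundle $\CL$ extending a positive power of $L$. We call the model \emph{semiample} if the restriction of $\CL$ to the special fiber $\CX_k$ is semiample.

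\begin{defn}
A line bundle $L$ on a complex projective scheme $X$ has \emph{semiample reduction} if $(X,L)$ can be defined over a finitely generated subfield $E\subset\BC$ such that, for some prime $p$ and some embedding of $E$ into a finite extension $K$ of $\BQ_p$, the pair $(X_K,L_K)$ has a semiample model.
\end{defn}

A single prime suffices, and the special fiber may be arbitrarily singular. Such a line bundle is nef, as one sees by specializing curves.

\subsection{Main result}
\begin{thm}\label{thm:main}
Let $L$ be a line bundle with semiample reduction on a complex projective scheme $X$, and let $\nu$ be its numerical dimension. There is an integer $e\geq1$ with the following property. For every coherent sheaf $F$ and every $i$ there is an integer $r\geq0$ such that
\[ h^i(X,F\otimes L^{en})=r\,\frac{n^{\nu}}{\nu!}+O(n^{\nu-1}). \]
\end{thm}

Applying the theorem to the sheaves $F\otimes L^a$ for $0\leq a<e$ gives
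\begin{equation}\label{eq:asymptotic}
h^i(X,F\otimes L^{n})=c(n)\,n^{\nu}+O(n^{\nu-1})
\end{equation}
with a periodic function $c:\BZ\to\BQ$. In particular, on each residue class the growth is either of exact order $n^{\nu}$ or at most of order $n^{\nu-1}$. Torsion line bundles show that residue classes are needed, and ample line bundles show that the error term is optimal.

The other results of the paper provide line bundles to which Theorem~\ref{thm:main} applies.

\subsection{Hodge bundles}
Let $X$ be a normal complex projective variety. Let $G\to X$ be a semi-abelian scheme of relative dimension $g$ which is abelian over a dense open subset. Its Hodge bundle $\BE$ is the pullback of $\Omega_{G/X}$ along the zero section.

\begin{thm}\label{thm:hodge}
Every line bundle on $X$ which is a quotient of a tensor power of $\BE$ has semiample reduction.
\end{thm}

For a partition $\lambda$ with at most $g$ parts, let $\BS_{\lambda}$ be the Schur functor and let $L_{\lambda}$ be the line bundle on the flag bundle of $\BE$ whose pushforward is $\BS_{\lambda}\BE$.

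\begin{cor}\label{cor:hodge}
Let $\nu$ be the numerical dimension of $L_{\lambda}$. For every coherent sheaf $F$ on $X$ and every $i$ there is a periodic function $c:\BZ\to\BQ$ such that
\[ h^i(X,F\otimes\BS_{n\lambda}\BE)=c(n)\,n^{\nu}+O(n^{\nu-1}). \]
\end{cor}

The partition $\lambda=(1)$ gives the symmetric powers $\Sym^n\BE$. Hodge bundles can be far from semiample. Semiampleness fails already over curves \cite{CD}, and over a toroidal compactification of a Siegel modular variety of genus $g\geq2$ no positive symmetric power of $\BE$ has a non-zero section \cite{Freitag}.

\subsection{Effective divisors and deformations}
We say that $L$ admits a \emph{flag of sections} if there are reduced closed subschemes
\[ X_{\mathrm{red}}=Z_0\supseteq Z_1\supseteq\ldots\supseteq Z_r=\varnothing \]
such that each $Z_{j+1}$ is the zero set of a section of a line bundle on $Z_j$ which is numerically equivalent to a positive power of $L|_{Z_j}$. For example, this holds if the restriction of $L$ to its reduced stable base locus is numerically equivalent to a semiample line bundle.

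\begin{thm}\label{thm:flags}
\begin{enumerate}
\item[(i)] A line bundle which admits a flag of sections has semiample reduction.
\item[(ii)] Let $(X_t,L_t)$ be a flat projective family of schemes with line bundles over an irreducible complex variety $T$. If $L_{t_0}$ admits a flag of sections for one point $t_0\in T$, then $L_t$ has semiample reduction for very general $t$.
\end{enumerate}
\end{thm}

Part (ii) covers Mumford's example, the tautological bundle on $\BP(V)$ for a very general vector bundle $V$ of degree zero on a curve, because $V$ is a deformation of the trivial bundle. Part (i) has the following consequence, in which no hypothesis on reduction appears.

\begin{cor}\label{cor:nu one}
Let $D$ be an effective nef Cartier divisor of numerical dimension one on a complex projective variety of any dimension. For every coherent sheaf $F$ and every $i$ there is a periodic function $c:\BZ\to\BQ$ such that $h^i(X,F(nD))=c(n)\,n+O(1)$.
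\end{cor}

For big line bundles we obtain information on the lower order terms.

\begin{cor}\label{cor:big}
Let $L$ be a big line bundle with semiample reduction on a smooth complex projective variety of dimension $d\geq3$. Then $h^0(X,L^n)$ is a quasi-polynomial in $n$ up to an error $O(n^{d-3})$. On a threefold the error is bounded.
\end{cor}

\subsection{Earlier work}
The case $\nu=0$ of Theorem~\ref{thm:main} says that the cohomology of the powers of a numerically trivial line bundle is eventually periodic. This is the main step in the work of Cutkosky and Srinivas \cite{CS}. It rests on the $p$-adic method used for the Skolem-Mahler-Lech theorem \cite{Lech}, and our proof extends that method to $\nu>0$.

The closest result for $\nu>0$ is due to Laface and Li \cite{LL}. For an effective nef divisor $D$ with $D^2=0$ and any divisor $B$ on a smooth surface, they show that $h^0(B+nD)=cn+O(1)$. In that setting they prove more than Corollary~\ref{cor:nu one}: the first differences are eventually periodic, and the estimate is uniform under twists by $\mathrm{Pic}^0$. Fujita's upper bound was recently extended to manifolds in Fujiki's class by Qin \cite{Qin}. We are not aware of an earlier asymptotic formula of the generality of \eqref{eq:asymptotic}.

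Several ideas in the proofs come from other contexts. Fu \cite{Fu} obtained sharp bounds for spaces of Bianchi modular forms by passing to the completed enveloping algebras of Ardakov and Wadsley \cite{AW}, which are commutative modulo $p$. Section~\ref{sec:operators} carries out this idea for the Weyl algebra in any number of variables. The gluing by Taylor's formula in Section~\ref{sec:complex} is the basic device of crystalline cohomology \cite{BO}. The use of the Hodge-Tate map to produce sections of the Hodge bundle modulo powers of $p$ is taken from Scholze \cite{Scholze} and Pilloni and Stroh \cite{PS}, who work on Siegel modular varieties with level structure.

\subsection{Future directions}
We do not solve the Problem for all nef line bundles. Two questions remain.
\begin{itemize}
\item[(i)] Does every nef line bundle in characteristic zero have semiample reduction? For projective bundles over curves this is related to the question of Deninger and Werner \cite{DW} on potentially strongly semistable reduction.
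\item[(ii)] The integer $r$ in Theorem~\ref{thm:main} is obtained from ranks of matrices of differential operators. We have no geometric formula for it.
\end{itemize}

\section{Preliminaries on models}
\subsection{Conventions}
Throughout, $K$ is a finite extension of $\BQ_p$ with ring of integers $O$, uniformizer $\varpi$, residue field $k$ and absolute value $|\cdot|$.

Semiample models remain semiample after a finite extension of $K$. They can also be pulled back along any morphism $f:X'\to X$ of projective $K$-schemes. For this, choose a flat projective $O$-scheme $\CX_0'$ with generic fiber $X'$ and take the closure of the graph of $f$ in $\CX_0'\times_O\CX$. In particular, semiample reduction passes to closed subschemes.

We will use the following two results.

\begin{lemma}[{Keel \cite[Lemma 1.4]{Keel}}]\label{lemma:keel}
Let $Y'\to Y$ be a finite universal homeomorphism of proper $k$-schemes. A line bundle on $Y$ is semiample if and only if its pullback to $Y'$ is semiample.
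\end{lemma}

\begin{thm}[Witaszek \cite{Witaszek}]\label{thm:witaszek}
Let $Y\to T$ be a proper morphism to an excellent scheme. A line bundle on $Y$ is semiample over $T$ if it is relatively semiample on $Y_{\BQ}$ and semiample on the fiber over every point of $T$ of positive residue characteristic.
\end{thm}

\subsection{Sections modulo $p^3$}
\begin{lemma}\label{lemma:sections}
Let $(\CX,\CL)$ be a semiample model of $(X,L)$ and let $\nu$ be the numerical dimension of $L$. After replacing $\CL$ by a positive power, the sheaf $\CL/p^3\CL$ is generated by $\nu+1$ global sections.
\end{lemma}
\begin{proof}
Let $\varphi:\CX_k\to\BP^N_k$ be the morphism defined by a power of $\CL$, and let $A$ be ample on $\CX$. The closure of a $d$-dimensional component $X'$ of $X$ has a special fiber of pure dimension $d$, with cycle $\sum_l m_lY_l$ say. Every component of $\CX_k$ is one of the $Y_l$ for some $X'$. We have
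\[ \CL^j\cdot A^{d-j}\cdot X'=\sum_l m_l\,\CL^j\cdot A^{d-j}\cdot Y_l. \]
The $l$-th summand is positive if $j\leq\dim\varphi(Y_l)$ and zero otherwise. Hence the image of $\varphi$ has dimension $\nu$.

By prime avoidance there are $\nu+1$ forms of a common degree without a common zero on this image. So a power of $\CL/\varpi\CL$ is generated by $\nu+1$ sections. If $a\equiv b$ modulo $\varpi^j$ with $j\geq1$, then $a^p\equiv b^p$ modulo $\varpi^{j+1}$. For large $l$ the $p^l$-th powers of local lifts of our sections therefore glue modulo $p^3$.
\end{proof}

\subsection{A criterion}
We construct semiample models by testing on integral points. The following standard fact provides enough of them.

\begin{lemma}\label{lemma:points}
Let $Y$ be a flat $O$-scheme of finite type, let $U\subset Y_K$ be a dense open subset and let $z$ be a closed point of $Y_k$. There is a finite extension $K'$ of $K$, with ring of integers $O'$, and a morphism $\Spec O'\to Y$ sending the closed point to $z$ and the generic point into $U$.
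\end{lemma}
\begin{proof}
Let $R$ be the local ring at $z$ of a reduced irreducible component of $Y$. By flatness there is a non-zero $f\in pR$ such that $\Spec R[1/f]$ maps into $U$. Choose a prime $\fq$ of $R$ such that $(R/\fq)[1/f]$ is a field. By the Artin-Tate lemma $R/\fq$ has dimension one. So the closure of $\fq$ is quasi-finite over $O$ at $z$. Since $O$ is henselian, $R/\fq$ is finite over $O$. Let $O'$ be its normalization.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $(\CX,\CL)$ be a model of $(X,L)$, let $I\subset\CO_{\CX}$ be a coherent ideal containing a power of $p$, and let $t_1,\ldots,t_m\in H^0(\CX,\CL/I\CL)$. Let $U\subset X$ be a dense open subset. Assume that for every finite extension $K'$ and every $x:\Spec O'\to\CX$ with generic point in $U$, at least one of the elements $x^{\ast}t_j\in x^{\ast}(\CL/I\CL)$ is non-zero. Then $(X,L)$ has a semiample model.
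\end{prop}
\begin{proof}
Define an ideal $J\supset I$ by requiring that $J\CL/I\CL$ is generated by the $t_j$. Let $\mu:\CX'\to\CX$ be the blow-up of $J$ and put $\CL'=J\cdot\mu^{\ast}\CL$. This is a model of $(X,L)$. Since $J\CO_{\CX'}$ is invertible, we can write $I\CO_{\CX'}=I'\cdot J\CO_{\CX'}$ for an ideal $I'$.

Local lifts of the $t_j$ pull back to sections of $\CL'$, and two lifts differ by a section of $I'\CL'$. We obtain global sections of $\CL'/I'\CL'$, and they generate this sheaf by the definition of $J$.

Let $z$ be a closed point of $\CX'_k$. By Lemma~\ref{lemma:points} there is an $O'$-point through $z$ with generic point in $U$. The assumption says that $IO'\neq JO'$, so $I'$ vanishes at $z$. Hence $I'$ vanishes on the reduced special fiber, and $\CL'$ is globally generated there. We conclude by Lemma~\ref{lemma:keel}.
\end{proof}

\subsection{Descent}
\begin{prop}\label{prop:descent}
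Let $f:X'\to X$ be a surjective morphism of integral normal projective $K$-schemes. If $(X',f^{\ast}L)$ has a semiample model, then so does $(X,L)$.
\end{prop}
\begin{proof}
Let $(\CX',\CL')$ be a semiample model. By Stein factorization there are two cases to consider.

\emph{Case 1: $f_{\ast}\CO_{X'}=\CO_X$.} Choose a flat projective $O$-scheme $\CX_0$ with generic fiber $X$. After passing to the closure of a graph, $f$ extends to a morphism $\CX'\to\CX_0$. By Theorem~\ref{thm:witaszek} the line bundle $\CL'$ is semiample over $\CX_0$. After replacing it by a power we get a factorization
\[ \CX'\xrightarrow{\ \varphi\ }\CX\longrightarrow\CX_0,\qquad \varphi_{\ast}\CO_{\CX'}=\CO_{\CX},\qquad \CL'=\varphi^{\ast}\CL, \]
where $\CX$ is the Proj of the relative section ring of $\CL'$. On the generic fiber $\CL'$ is the pullback of a power of $L$, so $(\CX,\CL)$ is a model of $(X,L)$.

The fibers of $\varphi$ are geometrically connected. Hence the second map in the Stein factorization $\CX'_k\to Y\to\CX_k$ is a finite universal homeomorphism. The sections of the powers of $\CL'$ on $\CX'_k$ come from $Y$, so $\CL$ is semiample on $Y$. By Lemma~\ref{lemma:keel} it is semiample on $\CX_k$.

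\emph{Case 2: $f$ is finite.} After pulling back further we can assume that $X=X'/\Gamma$ for a finite group $\Gamma$. Replace $\CX'$ by the closure of $X'$ under the embedding $x\mapsto(\gamma x)_{\gamma}$ into $\prod_{\gamma\in\Gamma}\CX'$. Then $\Gamma$ acts on $\CX'$, and $\CX=\CX'/\Gamma$ is flat and projective with generic fiber $X$.

The bundle $\CL'$ is trivial on the preimages of small open subsets of $\CX$. Applying the norm $u\mapsto\prod_{\gamma}\gamma(u)$ to its transition functions defines a line bundle $\CL$ on $\CX$ which extends a power of $L$. Given a closed point $z\in\CX_k$, choose a section $t$ of a power of $\CL'$ on $\CX'_k$ which vanishes at no point above $z$. The norms of local lifts of $t$ agree modulo $\varpi\CO_{\CX'}\cap\CO_{\CX}=\varpi\CO_{\CX}$. They define a section of a power of $\CL$ on $\CX_k$ which does not vanish at $z$.
\end{proof}

\section{Ranks of $p$-adic differential operators}\label{sec:operators}
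\subsection{Definitions}
Fix $\nu\geq0$. Let $S=O[x_0,\ldots,x_{\nu}]$ and let $S_n$ be its part of degree $n$. Consider the operators
\[ y_j=p\,\frac{\partial}{\partial x_j},\qquad y_jx_l-x_ly_j=p\,\delta_{jl}. \]
We grade the $O$-algebra generated by the $x_j$ and $y_j$ by $\deg x_j=1$ and $\deg y_j=-1$, and we complete it $p$-adically in each degree. This gives the graded ring $W=\bigoplus_{d\in\BZ}W_d$, where
\[ W_d=\Big\{\sum_{\alpha}a_{\alpha}(x)\,y^{\alpha}\ \Big|\ a_{\alpha}\in S_{d+|\alpha|},\ a_{\alpha}\to0\ p\text{-adically}\Big\}. \]
It acts on $S$, and $S=W/\sum_jWy_j$ as a left module. The quotient $W/\varpi W=k[x,y]$ is commutative.

All ranks and dimensions below are taken after tensoring with $K$. For each fixed $d$ we have
\begin{equation}\label{eq:dim}
\dim S_{n+d}=\frac{n^{\nu}}{\nu!}+O(n^{\nu-1}).
\end{equation}

\subsection{A single operator}
\begin{prop}\label{prop:single}
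Let $D\in W_d$ be non-zero. Then the kernel and the cokernel of $D:S_n\to S_{n+d}$ have dimension $O(n^{\nu-1})$.
\end{prop}
\begin{proof}
By \eqref{eq:dim} it suffices to find an $N$ such that
\begin{equation}\label{eq:rank bound}
\rk(D|_{S_n})\geq\binom{n-N+\nu}{\nu}\qquad\text{for all large }n.
\end{equation}
We may assume that the reduction $\overline{D}\in k[x,y]$ is non-zero.

\emph{Step 1: Dependence on $n$.} Setting $x_0=1$ and $x_j=z_j$ identifies $S_n$ with the polynomials of degree at most $n$ in $z=(z_1,\ldots,z_{\nu})$. For $j\geq1$ the operator $y_j$ becomes $\eta_j=p\,\partial/\partial z_j$. By Euler's relation $y_0$ acts on $S_n$ as $pn-\theta$, where $\theta=\sum_jz_j\eta_j$. Hence $y_0^m$ acts on $S_n$ as
\[ (h-\theta)(h-p-\theta)\cdots(h-(m-1)p-\theta),\qquad h=pn. \]
Insert this into the monomials of $D$ and move the $\eta_j$ to the right. We find that $D$ acts on $S_n$ as $D(pn)$, where
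\[ D(h)=\sum_{\beta,\gamma}c_{\beta\gamma}(h)\,z^{\beta}\eta^{\gamma}. \]
Here the $c_{\beta\gamma}$ lie in the ring $O\langle h\rangle$ of restricted power series, they do not depend on $n$, and they tend to zero in the Gauss norm $\|\cdot\|$. The reduction of $D(h)$ is obtained from $\overline{D}$ by the substitution $x_0=1$, $y_0=h-\theta$. This substitution is injective on each graded piece of $k[x,y]$. So $D(h)\neq0$.

\emph{Step 2: A uniform degree bound.} The Tate algebra $K\langle h\rangle$ is a principal ideal domain. The ideal of the $c_{\beta\gamma}$ is generated by a non-zero polynomial $b(h)$. Write $c_{\beta\gamma}=b\,c'_{\beta\gamma}$. The Gauss norm is multiplicative, so $c'_{\beta\gamma}\to0$. Finitely many of the $c'_{\beta\gamma}$ generate the unit ideal. Hence there is an $\varepsilon>0$ such that
\[ \max_{\beta,\gamma}|c'_{\beta\gamma}(t)|\geq\varepsilon\qquad\text{for all }t\in O. \]
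Choose $N$ such that $\|c'_{\beta\gamma}\|<\varepsilon$ whenever $|\beta|+|\gamma|>N$.

Let $n\geq N$ with $b(pn)\neq0$. Divide $D(pn)$ by a coefficient of maximal absolute value. The result is an operator $D'$ with coefficients in $O$ whose reduction $\overline{D'}\in k[z,\eta]$ is non-zero of degree at most $N$.

\emph{Step 3: The rank.} After a finite extension of $K$ there is a point $a\in O^{\nu}$ such that $q(\eta)=\overline{D'}(a,\eta)$ is non-zero. Translation by $a$ preserves the polynomials of degree at most $n$, so we can assume $a=0$. Consider the polynomials and the numbers
\[ f_{\beta}=\frac{z^{\beta}}{p^{|\beta|}\,\beta!},\qquad m_{\gamma\beta}=(\eta^{\gamma}D'f_{\beta})(0),\qquad |\beta|\leq n,\quad|\gamma|\leq n-N. \]
Write $\eta^{\gamma}D'=\sum_{\beta}a_{\gamma\beta}(z)\eta^{\beta}$. Since $(\eta^{\alpha}f_{\beta})(0)=\delta_{\alpha\beta}$, we have $m_{\gamma\beta}=a_{\gamma\beta}(0)$. So $m_{\gamma\beta}$ lies in $O$, and its reduction is the coefficient of $\eta^{\beta}$ in $\eta^{\gamma}q(\eta)$.

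The polynomials $\eta^{\gamma}q(\eta)$ with $|\gamma|\leq n-N$ are linearly independent and have degree at most $n$. Thus the rows of the matrix $(m_{\gamma\beta})$ are linearly independent. This proves \eqref{eq:rank bound}.
\end{proof}

\subsection{Matrices of operators}
\begin{lemma}\label{lemma:ore}
Let $D,D'\in W$ be homogeneous with $D\neq0$. There are homogeneous elements $u\neq0$ and $v$ with $D'u=Dv$.
\end{lemma}
\begin{proof}
The associated graded ring of $W$ for the $\varpi$-adic filtration is the Noetherian domain $k[\varpi,x,y]$. So $W$ is a domain. Given a graded right ideal, choose finitely many homogeneous elements in it whose symbols generate its associated graded ideal. These elements generate the ideal by successive approximation, since each $W_d$ is complete. So graded right ideals are finitely generated.

We may assume $D'\neq0$. If $DW\cap D'W=0$, then the sum $\sum_{m\geq0}D^mD'W$ is direct and hence not finitely generated. So the graded right ideal $DW\cap D'W$ is non-zero, which gives the claim.
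\end{proof}

A \emph{homogeneous matrix} is a finite matrix $\Phi$ with entries $\Phi_{ij}\in W_{a_j-b_i}$ for given integers $a_j,b_i$. It defines linear maps
\[ \Phi_n:\bigoplus_jS_{n-a_j}\to\bigoplus_iS_{n-b_i}. \]

\begin{thm}\label{thm:rank}
For every homogeneous matrix $\Phi$ there is an integer $r$ such that
\[ \rk\Phi_n=r\,\frac{n^{\nu}}{\nu!}+O(n^{\nu-1}). \]
\end{thm}
\begin{proof}
We use induction on the number of rows. We can assume that $D=\Phi_{11}$ is non-zero. For $j\geq2$ choose $u_j\neq0$ and $v_j$ with $\Phi_{1j}u_j=Dv_j$ by Lemma~\ref{lemma:ore}. Let $\Psi$ be the homogeneous square matrix with diagonal $(1,u_2,u_3,\ldots)$, first row $(1,-v_2,-v_3,\ldots)$ and all other entries zero. It is triangular, so the cokernel of $\Psi_n$ has dimension $O(n^{\nu-1})$ by Proposition~\ref{prop:single}. Hence $\rk\Phi_n=\rk(\Phi\Psi)_n+O(n^{\nu-1})$. By construction
\[ \Phi\Psi=\begin{pmatrix}D&0\\ \ast&\Phi'\end{pmatrix}. \]
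The rank of $(\Phi\Psi)_n$ differs from $\rk D_n+\rk\Phi'_n$ by at most $\dim\ker D_n$. The claim follows from Proposition~\ref{prop:single} and the induction hypothesis for $\Phi'$.
\end{proof}

\section{Cohomology and differential operators}\label{sec:complex}
\subsection{Statement}
\begin{thm}\label{thm:complex}
Let $\CX$ be a flat projective $O$-scheme with a line bundle $\CL$ such that $\CL/p^3\CL$ is generated by $\nu+1$ global sections. Let $\CF$ be a coherent sheaf on $\CX$ which is flat over $O$. There is a bounded above complex $P^{\bullet}$ of finitely generated graded free right $W$-modules such that
\[ H^i\big((P^{\bullet}\otimes_WS)_n\big)\cong H^i(\CX,\CF\otimes\CL^n)\qquad\text{for all }i\text{ and all }n\geq0. \]
\end{thm}

If the sections lift to $\CX$, this follows from a free resolution over the polynomial ring $S$, and the differentials are matrices of polynomials. In general the derivatives account for the discrepancy between local lifts.

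We will use the following observation several times. Let $Q^{\bullet}$ be a complex of $\varpi$-adically complete torsion-free $O$-modules. Then
\begin{equation}\label{eq:nakayama}
H^j(Q^{\bullet}/\varpi)=0\quad\Longrightarrow\quad H^j(Q^{\bullet})=0.
\end{equation}
Indeed, every cocycle is a coboundary plus $\varpi$ times a cocycle, and this can be iterated.

\subsection{A twisted \v{C}ech complex}
Fix generating sections $\bar s_0,\ldots,\bar s_{\nu}$ of $\CL/p^3\CL$. For an affine open subset $U\subset\CX$ and $d\in\BZ$, let $B_d(U)$ be the $p$-adic completion of
\[ \bigoplus_{\alpha}\Gamma(U,\CF\otimes\CL^{d+|\alpha|})\,y^{\alpha}. \]
It is complete and torsion-free. Put $B(U)=\bigoplus_dB_d(U)$.

Every lift $s=(s_0,\ldots,s_{\nu})$ of $\bar s$ to sections of $\CL$ over $U$ makes $B(U)$ a graded right $W$-module by the rules
\[ b\cdot y_j=y_jb,\qquad b\cdot x_j=s_jb+p\,\frac{\partial b}{\partial y_j}. \]
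One should think of $\sum b_{\alpha}y^{\alpha}$ as the operator which sends $f\in S$ to $\sum b_{\alpha}\,(y^{\alpha}f)(s)$. We denote this module by $B(U,s)$.

Let $s'=s+p^3\delta$ be a second lift. Taylor's formula suggests multiplication by the series
\[ g_{s,s'}=\exp\Big(p^2\sum_j\delta_jy_j\Big)=\sum_{\alpha}\frac{p^{2|\alpha|}}{\alpha!}\,\delta^{\alpha}y^{\alpha}. \]
Since $p^{2|\alpha|}/\alpha!\in p^{|\alpha|}\BZ_p$, this is an automorphism of each $B_d(U)$. We have
\[ \Big(s_j+p\frac{\partial}{\partial y_j}\Big)(g_{s,s'}\,b)=g_{s,s'}\Big(s'_j+p\frac{\partial}{\partial y_j}\Big)b. \]
So $g_{s,s'}:B(U,s')\to B(U,s)$ is an isomorphism of $W$-modules. These isomorphisms commute with restriction and satisfy $g_{s,s'}\,g_{s',s''}=g_{s,s''}$.

Choose a finite affine cover of $\CX$ and a lift on each of its members. Using the isomorphisms $g_{s,s'}$ on the intersections, we can form the \v{C}ech complex $C^{\bullet}$ of the modules $B(U,s)$. It is a bounded complex of graded right $W$-modules. Write $\check{C}^{\bullet}(-)$ for the ordinary \v{C}ech complex of the cover. The series $g_{s,s'}$ is equal to $1$ modulo $\varpi$ and also at $y=0$. This has two consequences.

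First, we have
\begin{equation}\label{eq:reduction}
H^i(C^{\bullet}/\varpi)=\Big(\bigoplus_{m\in\BZ}H^i(\CX_k,\CF_k\otimes\CL_k^m)\Big)\otimes_kk[y],
\end{equation}
where $x_j$ acts as multiplication by $\bar s_j$.

Second, setting $y=0$ defines a map of complexes from $C_n^{\bullet}$ to the $p$-adic completion $\check{C}^{\bullet}(\CF\otimes\CL^n)^{\wedge}$. For a graded right $W$-module $M$ let $\mathrm{Kos}_n(M)$ be the degree $n$ part of the Koszul complex of the commuting operators $y_0,\ldots,y_{\nu}$. Its terms are $M_{n+j}\otimes\bigwedge^jO^{\nu+1}$ for $0\leq j\leq\nu+1$. The augmentations
\begin{equation}\label{eq:koszul}
\mathrm{Kos}_n(C^i)\to\check{C}^i(\CF\otimes\CL^n)^{\wedge},\qquad \mathrm{Kos}_n(W)\to S_n
\end{equation}
are resolutions for all $n\in\BZ$. By \eqref{eq:nakayama} this can be checked modulo $\varpi$, where both modules consist of polynomials in $y$.

\subsection{Proof of Theorem~\ref{thm:complex}}
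Call a graded $k[x,y]$-module $M$ \emph{finite in non-negative degrees} if the submodule generated by $\bigoplus_{d\geq0}M_d$ is finitely generated. Since $k[x,y]$ is Noetherian, this property passes to graded submodules, quotients and extensions.

The module \eqref{eq:reduction} is finite in non-negative degrees. Indeed, an element of degree $d\geq0$ only involves the summands with $m=d+|\alpha|\geq0$. The sections $\bar s_j$ define a morphism $\CX_k\to\BP_k^{\nu}$. The Leray spectral sequence and Serre's finiteness theorem then show that $\bigoplus_{m\geq0}H^i(\CX_k,\CF_k\otimes\CL_k^m)$ is finitely generated over $k[x]$.

We construct $P^{\bullet}$ and a map $\varphi:P^{\bullet}\to C^{\bullet}$ by descending induction, starting with $P^j=0$ for large $j$. Suppose that $P^j$ has been defined for $j>i$, and set the remaining terms to zero for the moment. Let $Q^{\bullet}$ be the cone of $\varphi$,
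\[ Q^j=P^{j+1}\oplus C^j,\qquad d(u,c)=(-du,\ dc-\varphi(u)). \]
The induction hypothesis is that $H^j(Q_d^{\bullet}/\varpi)=0$ for all $j>i$ and $d\geq0$.

By \eqref{eq:nakayama} we have $H^{i+1}(Q_d^{\bullet})=0$ for $d\geq0$. So every class in $H^i(Q_d^{\bullet}/\varpi)$ lifts to a cocycle of $Q_d^{\bullet}$. The module $H^i(Q^{\bullet}/\varpi)$ is an extension of a submodule of $H^{i+1}(P^{\bullet}/\varpi)$ by a quotient of $H^i(C^{\bullet}/\varpi)$. It is therefore finite in non-negative degrees. Hence there are finitely many homogeneous cocycles $(u_l,c_l)\in Q^i$ whose classes generate a submodule containing $H^i(Q_d^{\bullet}/\varpi)$ for all $d\geq0$.

Let $P^i$ be free on generators $e_l$ of the same degrees, and put $de_l=u_l$ and $\varphi(e_l)=c_l$. The classes of the $(u_l,c_l)$ vanish in the new cone. This establishes the induction hypothesis for $i-1$.

By \eqref{eq:nakayama} the resulting map $P_d^{\bullet}\to C_d^{\bullet}$ is a quasi-isomorphism for every $d\geq0$. For $n\geq0$ only such degrees occur in $\mathrm{Kos}_n$. So $\mathrm{Kos}_n(P^{\bullet})\to\mathrm{Kos}_n(C^{\bullet})$ is a quasi-isomorphism of total complexes. By \eqref{eq:koszul} we obtain a quasi-isomorphism
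\[ (P^{\bullet}\otimes_WS)_n\to\check{C}^{\bullet}(\CF\otimes\CL^n)^{\wedge}. \]
The right hand side computes $H^{\ast}(\CX,\CF\otimes\CL^n)$ by the theorem on formal functions. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $E\subset K$ and a semiample model $(\CX,\CL)$ of $(X_K,L_K)$. By Lemma~\ref{lemma:sections} we can assume that $\CL/p^3\CL$ is generated by $\nu+1$ sections. Let $e$ be such that $\CL$ extends $L^e$.

The sheaf $F$ is defined over a finitely generated extension $E'$ of $E$. Since $K$ has infinite transcendence degree over $E$, the embedding of $E$ extends to an embedding of $E'$ into a finite extension of $K$. Replacing $K$ by this extension does not change $e$, and dimensions of cohomology groups are invariant under field extensions. So we can regard $F$ as a sheaf on $X_K$.

Extend $F$ to a coherent sheaf $\CF$ on $\CX$ without $\varpi$-torsion and apply Theorem~\ref{thm:complex}. The differentials $d^j$ of $P^{\bullet}$ are homogeneous matrices, and for $n\geq0$ we have
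\[ h^i(X,F\otimes L^{en})=\dim(P^i\otimes_WS)_n-\rk d^i_n-\rk d^{i-1}_n. \]
By \eqref{eq:dim} and Theorem~\ref{thm:rank} each of the three terms is an integer multiple of $n^{\nu}/\nu!$ up to $O(n^{\nu-1})$. \qed

\section{Flags of sections}
\subsection{Flags on the special fiber}
A flag of sections on the special fiber does not make a model semiample. However, a suitably weighted blow-up of the flag is semiample.

\begin{prop}\label{prop:flag}
Let $(\CX,\CL)$ be a model of $(X,L)$. Let $(\CX_k)_{\mathrm{red}}=Z_0\supseteq\ldots\supseteq Z_r=\varnothing$ be reduced closed subschemes such that $Z_{j+1}$ is the zero set of a section of a positive power of $\CL|_{Z_j}$. Then $(X,L)$ has a semiample model after a finite extension of $K$.
\end{prop}
\begin{proof}
After passing to powers, all the given sections are sections of $\CL$. On the members of a finite affine cover trivializing $\CL$, choose lifts $t_0,\ldots,t_{r-1}$ of them. The ideal $I_j$ of $Z_j$ in $\CX$ is locally the radical of $(p,t_0,\ldots,t_{j-1})$. Choose $N\geq1$ such that
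\[ I_j^N\subset(p,t_0,\ldots,t_{j-1}) \]
for all $j$ and on all members of the cover. For $-1\leq j<r$ put
\[ \rho_j=|p|^{(2N)^{-j-1}}. \]
These numbers increase, they are less than $1$, and $\rho_{j-1}^{1/N}=\rho_j^2$. Extend $K$ so that it contains elements $\pi_j$ with $|\pi_j|=\rho_j$, and pull back the ideals $I_j$. Define
\[ I=\sum_{j=0}^{r-1}\frac{p}{\pi_j}\,I_j,\qquad u_j=\frac{p}{\pi_j}\,t_j. \]
The ideal $I$ contains $p^2$. Since $t_j$ is well defined modulo $I_j$, each $u_j$ is a global section of $\CL/I\CL$.

We check the hypothesis of Proposition~\ref{prop:criterion}. Take absolute values at an integral point of $\CX$ and let $M=\max_j|t_j|/\rho_j$. Since $Z_r$ is empty, some $t_j$ is a unit at this point, so $M\geq1$. For a local section $a$ of $I_j$ we get
\[ |a|\leq\max(|p|,|t_0|,\ldots,|t_{j-1}|)^{1/N}\leq(\rho_{j-1}M)^{1/N}\leq\rho_j^2M. \]
Hence
\[ \Big|\frac{p}{\pi_j}\,a\Big|\leq|p|\,\rho_jM<|p|\,M=\max_l|u_l|. \]
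So some $u_l$ is non-zero modulo $I$ at the given point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flags}}
We need a version of Lech's embedding lemma \cite{Lech} in which the center is prescribed.

\begin{lemma}\label{lemma:embedding}
Let $R$ be a finitely generated domain of characteristic zero with a maximal ideal $\mathfrak{m}$. There is a finite extension $K$ of some $\BQ_p$ and an injective homomorphism $R\to O$ which maps $\mathfrak{m}$ into $\varpi O$.
\end{lemma}
\begin{proof}
Let $p$ be the characteristic of $R/\mathfrak{m}$. Choose a dense open subset $V\subset\Spec R_{\BQ}$ with an \'etale map $V\to\BA^d_{\BQ}$. By Lemma~\ref{lemma:points}, applied to $\Spec(R\otimes\BZ_p)$, there is a homomorphism $R\to O$ which maps $\mathfrak{m}$ into $\varpi O$ and defines a point of $V(K)$. All nearby points of $V(K)$ have the same properties. By the inverse function theorem, one of them has $d$ coordinates which are algebraically independent over $\BQ$. This point lies over the generic point of $V$, so the corresponding homomorphism is injective.
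\end{proof}

Part (i) of the theorem is the case of part (ii) in which $T$ is a point. For (ii) we may assume that $T$ is affine. Choose a finitely generated subring $A\subset\BC$ over which all the data are defined, including the flag of sections on $X_{t_0}$. After enlarging $A$ we have a flat projective family with a line bundle over $\Spec R$, where $R$ is a finitely generated domain, flat over $A$, with $T=\Spec(R\otimes_A\BC)$. The point $t_0$ gives a section $\Spec A\to\Spec R$.

The line bundles which occur in the flag differ from powers of $L_{t_0}$ by numerically trivial line bundles. By the finiteness theorems for $\mathrm{Pic}^{\tau}$ \cite{Kleiman}, these remain numerically trivial on all fibers after inverting an element of $A$, and numerically trivial line bundles on projective schemes over a finite field are torsion. Let $\mathfrak{m}$ be a closed point of the section. After raising the sections of the flag to suitable powers, the fiber over $\mathfrak{m}$ carries a chain as in Proposition~\ref{prop:flag}.

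Pull the family back along an embedding $R\to O$ given by Lemma~\ref{lemma:embedding}. By Proposition~\ref{prop:flag} its generic fiber has a semiample model over a finite extension of $K$. Finally, for $t$ outside countably many proper closed subsets of $T$, the homomorphism $t:R\to\BC$ is injective. For such $t$ the pair $(X_t,L_t)$ is defined over the fraction field of $R$ and hence has semiample reduction. \qed

\subsection{Proof of Corollary~\ref{cor:nu one}}
We may assume $d=\dim X\geq2$. For an ample divisor $A$ we have $D^2\cdot A^{d-2}=0$. Since $D$ is nef, this gives $D\cdot A^{d-2}\cdot D'=0$ for every component $D'$ of $D$. So $\CO(D)$ is numerically trivial on $D_{\mathrm{red}}$, and $X\supset D_{\mathrm{red}}\supset\varnothing$ is a flag of sections. The claim follows from Theorems~\ref{thm:flags} and~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:big}}
We may assume that $L$ is not ample. Let $A$ be ample. Choose $m$ such that the base ideal $\fb$ of $L^m\otimes A^{-1}$ cuts out the augmented base locus of $L$ as a set. By Nakamaye's theorem \cite[Theorem 10.3.5]{Lazarsfeld}, every component $V$ of this locus satisfies $L^{\dim V}\cdot V=0$. So $L$ has numerical dimension at most $d-2$ on it.

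Let $\mu:X'\to X$ be the blow-up of $\fb$, with exceptional divisor $\Delta$. The line bundle $H=\mu^{\ast}L^m(-\Delta)$ is ample, since it is the restriction of $A\boxtimes\CO(1)$ under a closed embedding $X'\subset X\times\BP^N$. Fix a large $t$. Then $R\mu_{\ast}\CO(-t\Delta)=\fb^t$ by \cite[Lemma 5.4.24]{Lazarsfeld}. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Lazarsfeld}, the tensor product of $H^t$ with any nef line bundle has no higher cohomology. Hence $H^i(X,\fb^t\otimes L^n)=0$ for $i\geq1$ and $n\geq mt$.

Let $Z$ be the subscheme defined by $\fb^t$. For $n\geq mt$ we find
\[ h^0(X,L^n)=\chi(X,L^n)-\sum_{i\geq1}(-1)^i\,h^i(Z,L^n|_Z). \]
Now apply Theorem~\ref{thm:main} to $L|_Z$. \qed

\section{Hodge bundles}
\subsection{Background}
We use three known results.
\begin{itemize}
\item[(a)] (Gabber's lemma \cite{Deligne}) Let $U$ be a separated $O$-scheme of finite type and let $A\to U$ be an abelian scheme. There is a proper surjection $U'\to U$ and an open immersion of $U'$ into a proper $O$-scheme over which $A_{U'}$ extends to a semi-abelian scheme.
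\item[(b)] (\cite[Proposition I.2.7]{FC}) Two semi-abelian schemes over a normal Noetherian scheme which are isomorphic over a dense open subset are isomorphic.
\item[(c)] (Fargues \cite[Th\'eor\`emes 2 and 3]{Fargues}) Let $p$ be odd and let $H$ be a finite flat commutative group scheme of $p$-power order over the ring of integers of $\BC_p$. Let $\omega_H$ be its module of invariant differentials. Then the submodule generated by the elements $\dlog\chi=\chi^{\ast}(dT/T)$, where $\chi:H\to\mathbb{G}_m$ runs over all characters, contains $p^{1/(p-1)}\omega_H$. In particular it contains $p\,\omega_H$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:hodge}}
Let $\BE^{\otimes m}\to L$ be a surjection onto a line bundle. Define all the data over a finitely generated field and embed it into a finite extension $K$ of $\BQ_p$, where $p$ is any odd prime. Put $q=p^{m+1}$.

\subsubsection{Choice of a model}
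By Proposition~\ref{prop:descent} we may replace $X$ by any integral normal projective $K$-scheme which surjects onto it. By (a), Chow's lemma and (b), we can therefore assume that $G$ extends to a semi-abelian scheme $\CG$ over an integral normal flat projective $O$-scheme $\CX$ with generic fiber $X$. Let $\omega$ be the Hodge bundle of $\CG$.

Let $U\subset X$ be a dense open subset over which $G$ is abelian. After normalizing $\CX$ in a finite extension of its function field, we can assume that the finite \'etale group schemes $G[q]$ and $\mu_q$ are constant over $U$. Finally, replace $\CX$ by the normalized closure of $X$ in $\BP(\omega^{\otimes m})$. Then the given quotient extends to a surjection
\[ \omega^{\otimes m}\to\CL \]
onto a line bundle on $\CX$.

\subsubsection{Sections modulo $q$}
The group scheme $\CG[q]$ is flat, separated and quasi-finite over $\CX$, and its sheaf of invariant differentials is $\omega/q\omega$. Let $\chi:G[q]|_U\to\mu_q$ be a character. We claim that $\chi$, viewed as a function on $\CG[q]$, is regular near the zero section.

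Let $R$ be the henselization of the local ring of $\CX$ at a point. It is a normal domain. The finite part $H_R$ of $\CG[q]_R$ is an open and closed subgroup scheme which is finite and flat over $R$. The character $\chi$ defines a point of the Cartier dual of $H_R$ over the fraction field of $R$. Since the Cartier dual is finite and $R$ is normal, this point is defined over $R$. So $\chi$ is regular on $H_R$. The claim follows because henselization is faithfully flat.

Differentiating $\chi$ along the zero section gives a global section
\[ \dlog\chi\in H^0(\CX,\omega/q\omega). \]
For each $m$-tuple of characters let $t_{\chi_1,\ldots,\chi_m}\in H^0(\CX,\CL/q\CL)$ be the image of $\dlog\chi_1\otimes\cdots\otimes\dlog\chi_m$. There are finitely many such sections.

\subsubsection{Conclusion}
Let $x$ be an integral point of $\CX$ with generic point in $U$, and extend scalars to the ring of integers of $\BC_p$. Let $H$ be the finite part of $x^{\ast}\CG[q]$. Then $\omega_H=x^{\ast}\omega/q\,x^{\ast}\omega$.

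The generic fiber of $H$ is a subgroup of a fiber of the constant group $G[q]|_U$. Hence every character of $H$ is the restriction of one of our characters $\chi$. By (c) the elements $x^{\ast}\dlog\chi$ generate a submodule containing $p\,\omega_H$. So the elements $x^{\ast}t_{\chi_1,\ldots,\chi_m}$ generate a submodule containing
\[ p^m\,x^{\ast}\CL\,/\,p^{m+1}\,x^{\ast}\CL\neq0. \]
Proposition~\ref{prop:criterion} with $I=(q)$ shows that $(X,L)$ has a semiample model. \qed

\subsection{Proof of Corollary~\ref{cor:hodge}}
Let $\pi:Y\to X$ be the flag bundle of $\BE$. It is a normal projective variety, and $L_{\lambda}$ is a quotient of $\pi^{\ast}\BE^{\otimes|\lambda|}$. By Theorem~\ref{thm:hodge}, applied to the pullback of $G$, the line bundle $L_{\lambda}$ has semiample reduction. By the Borel-Weil-Bott theorem $R\pi_{\ast}L_{\lambda}^n=\BS_{n\lambda}\BE$ for $n\geq0$. Since $\pi$ is flat, the projection formula gives
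\[ H^i(X,F\otimes\BS_{n\lambda}\BE)=H^i(Y,\pi^{\ast}F\otimes L_{\lambda}^n). \]
The claim follows from Theorem~\ref{thm:main}. \qed

\end{document}
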